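\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bd}{\mathbf d}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\conv}{conv}
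\DeclareMathOperator{\tr}{tr}

\title[Large deviations for uniform random graphs]{Large deviations for uniform random graphs\\ at all densities and degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a uniform random graph, normalized by its edge density, obeys a large deviation principle (LDP) in the cut metric. Given that the density converges, $\cG(n,m)$ does so exactly when the average degree diverges, and the uniform graph with degree sequence $\bd$ does so exactly when, in addition, the normalized degrees converge in $L^1$. This extends the LDPs of Dembo and Lubetzky and of Dhara and Sen, which concern dense graphs. We derive it from finite-$n$ counting bounds that hold for every $m$ and every graphical $\bd$, with error terms of optimal order. These bounds also confirm a conjecture of Mehrdad on the number of graphs with given degrees.
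\end{abstract}

\maketitle

\section{Introduction}

Let $\cG(n,m)$ be a graph drawn uniformly among those on $[n]=\{1,\dots,n\}$ with $m\ge1$ edges. Let $\cG(n,\bd)$ be drawn uniformly among the graphs with a given graphical degree sequence $d_1\ge\dots\ge d_n$, in which case $m:=\frac12\sum_i d_i\geq 1$. In both models we put $p_n=2m/n^2$.

A \emph{kernel} is a symmetric integrable function $W:[0,1]^2\to[0,\infty)$, and its degree function is $d_W(x)=\int W(x,y)\,dy$. The cut norm and the cut distance are
\[
\|W\|_\square=\sup_{S,T\subset[0,1]}\Big|\int_{S\times T}W\Big|\,,\qquad
\delta_\square(W,W')=\inf_\sigma\|W^\sigma-W'\|_\square\,,
\]
where $W^\sigma(x,y)=W(\sigma x,\sigma y)$ and $\sigma$ runs over measure-preserving bijections. We write $\tW$ for the metric space of kernels of integral $1$, identified at cut distance zero. Graphs are identified with their adjacency matrices, and for a symmetric $n\times n$ matrix $A$ we set
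\[
W_A(x,y)=a_{\lceil nx\rceil,\lceil ny\rceil}\,,\qquad \hW_A=W_A/p_n\,.
\]
In either model $\hW_G$ is a random point of $\tW$, normalized as in \cite{BCCZ}. For $\cG(n,\bd)$ its degree function is the deterministic profile $\varphi_n(x)=d_{\lceil nx\rceil}/(np_n)$.

Chatterjee and Varadhan \cite{CV} proved a cut-metric LDP for the binomial random graph of fixed density. Dembo and Lubetzky \cite{DL} transferred it to $\cG(n,m)$ for $p_n\to p\in(0,1)$. Dhara and Sen \cite{DS} treated dense $\cG(n,\bd)$ under the hypotheses of Chatterjee, Diaconis and Sly \cite{CDS}: the degrees lie between $c_1n$ and $c_2n$ for constants $0<c_1<c_2<1$, and their limit satisfies the Erd\H{o}s--Gallai inequalities strictly. When $p_n\to0$, the compactness on which these proofs rely is lost; see \cite[\S7]{DM} for a discussion in the case of independent edges. In that regime Mehrdad \cite{MehL} recently proved the law of large numbers for $\cG(n,\bd)$, assuming $m/n\to\infty$ and $L^1$ convergence of $\varphi_n$.

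We show that the LDP holds under the condition
\begin{equation}\label{eq:cond}
m_n/n\to\infty\quad\text{and, for $\cG(n,\bd)$,}\quad \varphi_n\to\varphi\ \text{ in $L^1$ for some $\varphi$},
\end{equation}
and that this condition cannot be weakened. To describe the rate function, let $h(x)=-x\log x-(1-x)\log(1-x)$ and
\[
\MI(W)=\iint W(x,y)\log\frac{\|W\|_1\,W(x,y)}{d_W(x)\,d_W(y)}\,dxdy\in[0,\infty]\,,
\]
which for $W\in\tW$ is the mutual information of the density $W$. Given $p=\lim p_n$, let $\cK$ consist of those $W\in\tW$ with $pW\le1$ a.e.; for $\cG(n,\bd)$ we also require that the decreasing rearrangement of $d_W$ be $\varphi$. Set $J=\infty$ outside $\cK$, and on $\cK$ set
\[
J(W)=\begin{cases}
\frac1p\Big(\sup_{W'\in\cK}\int h(pW')-\int h(pW)\Big) & \text{if $p>0$},\\[3pt]
\int W\log W & \text{if $p=0$, for $\cG(n,m)$},\\[3pt]
\MI(W) & \text{if $p=0$, for $\cG(n,\bd)$}.
\end{cases}
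\]

\begin{theorem}\label{thm:ldp}
Let $G_n\sim\cG(n,m_n)$ for all $n$, or $G_n\sim\cG(n,\bd^{(n)})$ for all $n$, with $p_n\to p\in[0,1]$.
\begin{enumerate}[(a)]
\item Under \eqref{eq:cond}, the laws of $\hW_{G_n}$ obey the LDP in $(\tW,\delta_\square)$ with speed $m_n$ and good rate function $J$. That is, for closed $F$ and open $O$,
\[
\limsup_{n\to\infty}\frac{\log\P(\hW_{G_n}\in F)}{m_n}\le-\inf_FJ\,,\qquad
\liminf_{n\to\infty}\frac{\log\P(\hW_{G_n}\in O)}{m_n}\ge-\inf_OJ\,.
\]
\item If \eqref{eq:cond} fails, these laws obey no LDP in $(\tW,\delta_\square)$, at any speed.
\end{enumerate}
\end{theorem}

Up to normalization, part (a) contains the LDPs of \cite{DL,DS}. It places no restriction on the smallest or largest degree, nor on the distance to the Erd\H{o}s--Gallai boundary. Passing to the complement graph covers $\cG(n,m)$ with $n\ll\binom n2-m\ll n^2$, at speed $\binom n2-m$.

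Behind Theorem~\ref{thm:ldp} is a statement for fixed $n$ that needs no hypothesis on $m$ or $\bd$. A \emph{weighted graph} is a symmetric matrix $A\in[0,1]^{n\times n}$ with zero diagonal. Its entropy is $H(A)=\sum_{i<j}h(a_{ij})$. For any $n\times n$ matrix let $|A|_\square=\max_{S,T\subset[n]}|\sum_{i\in S,j\in T}a_{ij}|$, so that $\|\hW_A\|_\square=|A|_\square/(2m)$. Define a polytope $\cP$ of weighted graphs and a scale $\ell$ by
\begin{align*}
\cP&=\Big\{A:\sum_{i<j}a_{ij}=m\Big\}\,,& \ell&=\log(2+m) &&\text{for }\cG(n,m)\,,\\
\cP&=\Big\{A:\sum_ja_{ij}=d_i\ \text{ for all }i\Big\}\,,& \ell&=n\log(2+m/n) &&\text{for }\cG(n,\bd)\,.
\end{align*}
Let $\Omega$ be the set of graphs in $\cP$, let $A_\star$ maximize $H$ over $\cP$, and put $I(A)=H(A_\star)-H(A)$.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ such that the following hold in both models, for all $n$, $m$ and $\bd$.
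\begin{enumerate}[(a)]
\item For every nonempty $\Gamma\subset\Omega$ there are $A\in\cP$ and $G\in\Gamma$ with
\[
|G-A|_\square\le C\sqrt{mn}\qquad\text{and}\qquad\log|\Gamma|\le H(A)\,.
\]
\item For every $A\in\cP$,
\[
\log\#\big\{G\in\Omega:|G-A|_\square\le C\sqrt{mn}\big\}\ge H(A)-C\ell\,.
\]
\item For $\Gamma\subset\cP$, let $\Gamma^+$ be the set of $A\in\cP$ within $|\cdot|_\square$-distance $C\sqrt{mn}$ of some point of $\Gamma$, and let $\Gamma^-=\cP\setminus(\cP\setminus\Gamma)^+$. If $G$ is uniform on $\Omega$, then
\[
-\inf_{\Gamma^-}I-C\ell\ \le\ \log\P(G\in\Gamma)\ \le\ -\inf_{\Gamma^+}I+C\ell\,.
\]
\end{enumerate}
\end{theorem}

Barvinok and Hartigan \cite{BH} compared $|\Omega|$ with $e^{H(A_\star)}$ very precisely when the entries of $A_\star$ stay away from $0$ and $1$. For arbitrary $\bd$, Mehrdad \cite{MehD} proved part (a) of the next corollary with an extra factor $\log n$ in the error. He conjectured that this factor can be removed \cite[Conj.~1.1]{MehD}.

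\begin{corollary}\label{cor:count}
There is an absolute constant $C$ such that, for every graphical $\bd$:
\begin{enumerate}[(a)]
\item The numbers $|\Omega|$ of graphs with degrees $\bd$, and $\vec N$ of loopless digraphs with in- and out-degrees $\bd$, satisfy
\[
\log|\Omega|\ \ge\ H(A_\star)-Cn\log(2+m/n)\ \ge\ \tfrac12\log\vec N-Cn\log(2+m/n)\,.
\]
\item With probability at least $1-e^{-n}$, the graph $G\sim\cG(n,\bd)$ satisfies
\[
|G-A_\star|_\square\le C\sqrt{mn\log(2+m/n)}\,.
\]
\end{enumerate}
\end{corollary}

In particular $|G-A_\star|_\square=o(m)$ in probability as soon as $m/n\to\infty$, where \cite{MehD} requires $m/n\gg\log n\,\log(2+m/n)$.

\begin{remark}\label{rem:sharp}
Neither $\sqrt{mn}$ nor $\ell$ can be replaced in Theorem~\ref{thm:finite}(b) by a quantity of smaller order. Take $n<m<\frac12\binom n2$, and consider $\cG(n,m)$ or the $k$-regular model, so that $A_\star$ is constant off the diagonal. By \cite{EGPS}, every $G\in\Omega$ has $|G-A_\star|_\square\ge c\sqrt{mn}$. For $\cG(n,m)$, Stirling's formula gives $H(A_\star)-\log|\Omega|=\frac12\log m+O(1)$; combined with \eqref{eq:concave} below, this shows that the radius in part (a) is of optimal order as well. In the regular model, $|\Omega|e^{-H(A_\star)}$ is the probability that a binomial graph of density $k/(n-1)$ is $k$-regular. Split the vertices into two halves and condition on the edges inside each. The degrees in one half become independent, so this probability is at most $(C/\sqrt k)^{\lfloor n/2\rfloor}$.
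\end{remark}

\begin{remark}
When $p_n\to0$, subgraph counts are not continuous functions of $\hW_G$. Their upper tails, studied for these models in \cite{BD,BK} among others, are a separate problem that we do not address.
\end{remark}

The proof in \cite{DL} corrects the edge count of a binomial graph by a coupling. We count directly instead. Section~\ref{sec:general} gives two general estimates on sets of $0/1$ vectors. The upper bound, Proposition~\ref{prop:upper}, is an increment argument in the spirit of Frieze and Kannan \cite{FK}; it is related to the mean-field bounds of \cite{CD,Eld,Aug}. The lower bound, Proposition~\ref{prop:lower}, counts the vertices of an integral polytope that lie near a given point. For matrices with prescribed margins and without the proximity requirement, such bounds are due to Barvinok \cite{Bar} and Gurvits \cite{Gur}; see \cite{OAI} for a recent entropy inequality of a related kind for perfect matchings. Our proof is a maximum principle, suggested by the constrained random walks of discrepancy theory \cite{Ban,LM} and by stochastic localization \cite{Eld}.

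The polytope $\cP$ of $\cG(n,\bd)$ need not be integral. In \S\ref{sec:finite} we therefore compare pairs of graphs with digraphs. This comparison, and the switch that removes odd components, appear in \cite{MehD}; what we add is a cheaper encoding of the switches and a different way of splitting a multigraph in two. Corollary~\ref{cor:count} is deduced in \S\ref{sec:cor}, and Theorem~\ref{thm:ldp} in \S\ref{sec:ldp} and \S\ref{sec:sparse}.

\section{Counting by entropy}\label{sec:general}

Let $E$ be a nonempty finite set, and put $H(x)=\sum_eh(x_e)$ for $x\in[0,1]^E$. Fix a nonempty set $\cU\subset\{0,1,2\}^E$ and a number $\rho\ge\log(|\cU|(2|E|+1))$, and define the seminorm
\[
\|x\|=\max_{u\in\cU}|\langle u,x\rangle|\,.
\]
Subadditivity of Shannon entropy gives, for nonempty $\Gamma\subset\{0,1\}^E$,
\begin{equation}\label{eq:subadd}
\log|\Gamma|\le\max_{\conv\Gamma}H\,.
\end{equation}
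Next, let $a,b\in[0,1]^E$ have coordinate sums at most $m$. Since $h''(x)\le-1/x$, Cauchy--Schwarz yields
\[
H\Big(\frac{a+b}2\Big)-\frac{H(a)+H(b)}2\ge\sum_e\frac{(a_e-b_e)^2}{8(a_e+b_e)}\ge\frac{(\sum_e|a_e-b_e|)^2}{16m}\ge\frac{\|a-b\|^2}{64m}\,.
\]
Hence, if $a$ maximizes $H$ over a convex set containing $b$, then
\begin{equation}\label{eq:concave}
H(a)-H(b)\ge\|a-b\|^2/(32m)\,.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $\Gamma\subset\{0,1\}^E$ be a nonempty set of vectors with at most $m$ ones each, $m\ge1$. There are $a\in\conv\Gamma$ and $y\in\Gamma$ with $H(a)\ge\log|\Gamma|$ and $\|y-a\|\le12\sqrt{m\rho}$.
\end{proposition}

\begin{proof}
Put $R=\sqrt{32m\rho}$ and $\Gamma_0=\Gamma$. Given $\Gamma_k$, let $a_k$ maximize $H$ over $\conv\Gamma_k$, and write $H_k=H(a_k)$. Label each $y\in\Gamma_k$ by a vector $u\in\cU$ attaining $\|y-a_k\|$, together with the integer $\langle u,y\rangle$. Let $\Gamma_{k+1}$ be a largest class with a common label, so that $|\Gamma_{k+1}|\ge e^{-\rho}|\Gamma_k|$.

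All $y\in\Gamma_{k+1}$ are at the same distance $t_k$ from $a_k$. As $\langle u,\cdot\rangle$ is constant on $\conv\Gamma_{k+1}$, we also have $\|a_{k+1}-a_k\|\ge t_k$. By \eqref{eq:concave},
\[
H_k-H_{k+1}\ge\rho\,t_k^2/R^2\,.
\]
Since $H\ge0$, there is a first index $K$ with $t_K\le R$. Define
\[
\theta_{-1}=0\,,\qquad\theta_k=\max_{j\le k}R^2/t_j^2\quad(0\le k<K)\,,\qquad\theta_K=1\,,
\]
and take the convex combination $a=\sum_{k=0}^K(\theta_k-\theta_{k-1})a_k$. By concavity, summation by parts and \eqref{eq:subadd},
\[
H(a)\ge H_K+\sum_{k<K}\theta_k(H_k-H_{k+1})\ge\log|\Gamma_K|+K\rho\ge\log|\Gamma|\,.
\]
Whenever $\theta_k>\theta_{k-1}$ we have $t_k\le R/\sqrt{\theta_k}$. Any $y\in\Gamma_{K+1}$ therefore satisfies
\[
\|y-a\|\le\sum_{k=0}^K(\theta_k-\theta_{k-1})t_k\le R\int_0^1\theta^{-1/2}d\theta=2R\le12\sqrt{m\rho}\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\cQ$ be the intersection of $[0,1]^E$ with an affine subspace of codimension at most $r$, where $1\le r\le\rho$. Suppose that $\cQ$ is the convex hull of $\cY=\cQ\cap\{0,1\}^E$. If $a\in\cQ$ and $\sum_ea_e\le m$, then
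\[
\log\#\big\{y\in\cY:\|y-a\|\le C\sqrt{\rho(m+\rho)}\big\}\ge H(a)-Cr\log(2+m/r)\,,
\]
with $C$ an absolute constant.
\end{proposition}

The proof uses the following smoothed version of $h$. For $x\in[0,1]$ and $s\ge0$, write $\sigma=x(1-x)$ and
\[
g_s(x)=\int_s^{s+1}\frac{\sigma}{\sigma+t}\,dt=\sigma\log\Big(1+\frac1{\sigma+s}\Big)\,.
\]
This function is jointly continuous in $(x,s)$ and vanishes at $x=0,1$.

\begin{lemma}\label{lem:g}
We have $h\le4g_0$. For $0<x<1$ and $q=\sigma/(\sigma+s)\in(0,1]$,
\[
\tfrac45q\le-(1+s)\,\partial_sg_s(x)\le q\,,\qquad\sigma g_s'(x)^2\le q\,,\qquad-\sigma g_s''(x)\ge q/32\,.
\]
\end{lemma}

\begin{proof}
For $x\le\frac12$ we have $h(x)\le2x\log(1/x)\le4\sigma\log(1/\sigma)$, and by symmetry $h\le4g_0$. Next, $-\partial_sg_s=q/(1+s+\sigma)$ and $\sigma\le\frac14$. With $\delta=\sigma+s$,
\[
|g_s'|\le\int_s^{s+1}\frac{t\,dt}{(\sigma+t)^2}\le\log(1+1/\delta)\le\delta^{-1/2}\,,\qquad
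-g_s''=2\int_s^{s+1}\frac{t(1+t-3\sigma)}{(\sigma+t)^3}\,dt\,.
\]
Note that $1+t-3\sigma\ge\frac14+t\ge\sigma+t$. If $s\ge\frac14$, the last integrand is at least $1/(2(\sigma+t))\ge1/(10\delta)$ throughout. If $s<\frac14$, then $[\delta,2\delta]\subset[s,s+1]$, and on this interval the integrand is at least $1/(32t^2)$. In both cases $-g_s''\ge1/(32\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume $m\le|E|$. Let $\lambda=\frac1{200}\sqrt{\rho/(m+\rho)}$. Define a penalty on $\cY$ and a function on $\cQ$ by
\[
\Phi(y)=e^{-3\rho}\sum_{u\in\pm\cU}e^{\lambda\langle u,y-a\rangle}\,,\qquad
F(x)=\max\big\{\operatorname{Ent}(Y)-\E\,\Phi(Y):\E Y=x\big\}\,.
\]
Here $Y$ runs over $\cY$-valued random vectors and $\operatorname{Ent}$ is Shannon entropy. The function $F$ is finite and concave on a polytope, hence lower semicontinuous \cite[Thm.~10.2]{Roc}. For $x\in\cQ$ and $s\ge0$, put $\sigma_e=x_e(1-x_e)$, $V=\sum_e\sigma_e$, and
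\begin{align*}
\Psi(x,s)&=33r\log(1+s)+\sum_eg_s(x_e)\,,\\
\theta_u(x,s)&=\lambda\langle u,x-a\rangle+20\lambda^2(V+\Psi)\,,\qquad U(x,s)=e^{-2\rho}\sum_{u\in\pm\cU}e^{\theta_u(x,s)}\,.
\end{align*}
We claim that
\begin{equation}\label{eq:max}
\Theta:=F-H+4\Psi+U\ge0\qquad\text{on }\cQ\times[0,\infty)\,.
\end{equation}

The function $\Theta$ is lower semicontinuous and tends to infinity with $s$, uniformly in $x$. It therefore has a minimizer $(x,s)$. For fixed $x$ it is strictly increasing in $\Psi$, so $s$ minimizes $\Psi(x,\cdot)$. Let $E'=\{e:0<x_e<1\}$ and $N=|E'|$. Put $q_e=\sigma_e/(\sigma_e+s)$ for $e\in E'$, and $Q=\sum_{e\in E'}q_e$. We have $\partial_s\Psi\ge0$, with equality if $s>0$, so Lemma~\ref{lem:g} gives
\begin{equation}\label{eq:Q}
Q\le42r\,,\qquad\text{and}\qquad Q\ge33r\ \text{ if }s>0\,.
\end{equation}

Suppose first that $s=0$. Then $N=Q\le42r$. Any $Y$ with mean $x$ agrees with $x$ off $E'$, so $\lambda|\langle u,Y-x\rangle|\le2\lambda N\le\rho$, and hence $\Phi(Y)\le U(x,0)$. Thus $F(x)\ge-U(x,0)$. As $H(x)\le4\Psi(x,0)$, we get $\Theta(x,0)\ge0$.

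It remains to rule out $s>0$. In this case $N\ge Q\ge33r$. The point $x$ lies in the relative interior of the face of $\cQ$ obtained by freezing the coordinates outside $E'$. This face has dimension $k\ge N-r>0$. Choose a basis $w_1,\dots,w_k$ of its tangent space that is orthonormal for the inner product $\sum_{e\in E'}w_ew'_e/\sigma_e$. Keeping $s$ fixed, let $\cL f=\sum_j\partial_{w_j}^2f(x)$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_j\big(\partial_{w_j}f(x)\big)^2\le\sum_{e\in E'}\sigma_e\big(\partial_ef(x)\big)^2\,.
\end{equation}
In particular the numbers $\pi_e=\sum_jw_{j,e}^2/\sigma_e$, $e\in E'$, lie in $[0,1]$. Their sum is $k$, so $\sum_{e\in E'}(1-\pi_e)\le r$. For a function of the form $\sum_ef(x_e)$, the operator $\cL$ gives $\sum_{e\in E'}\pi_e\sigma_ef''(x_e)$. Together with Lemma~\ref{lem:g} and \eqref{eq:Q}, this shows that
\[
\cL H=-k\,,\qquad\cL V\le-2V+\frac r2\,,\qquad\cL\Psi\le-\frac{Q-r}{32}\le-r\,.
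\]
Consequently $\cL\theta_u\le-10\lambda^2(V+r)$. On the other hand, by \eqref{eq:bessel}, Lemma~\ref{lem:g}, \eqref{eq:Q} and $\lambda\le\frac1{200}$,
\[
\sum_j(\partial_{w_j}\theta_u)^2\le8\lambda^2V+800\lambda^4(2V+2Q)\le10\lambda^2(V+r)\,.
\]
Since $\cL e^{\theta_u}=e^{\theta_u}\big(\cL\theta_u+\sum_j(\partial_{w_j}\theta_u)^2\big)$, we conclude that $\cL U\le0$.

To compute $\cL F$, write each $0/1$ point of the face as $y=x+\sum_jz_j(y)w_j$. These points span the face affinely. In the coordinates $z$, the Gibbs variational principle identifies $-F$ on the face with the Legendre transform of $\xi\mapsto\log\sum_ye^{\langle\xi,z(y)\rangle-\Phi(y)}$. So $F$ is smooth on the relative interior of the face. Its Hessian at $x$ is $-\Sigma^{-1}$, where $\Sigma$ is the covariance matrix of $z(Y)$ for the optimal $Y$ with mean $x$. Because $Y$ has $0/1$ coordinates,
\[
\tr\Sigma=\sum_{e\in E'}\frac{\E(Y_e-x_e)^2}{\sigma_e}=N\,.
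\]
Applying $t+1/t\ge2$ to the eigenvalues of $\Sigma$ gives $\cL F=-\tr\Sigma^{-1}\le N-2k$. Altogether $\cL\Theta\le N-k-4r<0$, which is impossible at a minimum. This proves \eqref{eq:max}.

Now evaluate \eqref{eq:max} at $x=a$ and $s=1+m/r$. There $V\le m$ and $\sum_eg_s(a_e)\le V/s\le r$, so $\Psi\le35r\log(2+m/r)$ and $V+\Psi\le36(m+\rho)$. Thus $\theta_u\le\rho$, and $U\le1$ because $2|\cU|\le e^\rho$. It follows that
\begin{equation}\label{eq:Z}
\log\sum_{y\in\cY}e^{-\Phi(y)}\ge F(a)\ge H(a)-140r\log(2+m/r)-1\,.
\end{equation}
The right side is at least $-280e^\rho-1$, since $r\log(2+m/r)\le r+m\le2e^\rho$. If $\|y-a\|>10\rho/\lambda$, then $\Phi(y)\ge e^{7\rho}\ge400e^\rho$, as $\rho>1$. There are at most $2^{|E|}\le\exp(e^\rho)$ such $y$, so they contribute less than half of the sum in \eqref{eq:Z}. Every other $y$ contributes at most $1$. Finally, $10\rho/\lambda=2000\sqrt{\rho(m+\rho)}$.
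\end{proof}

\section{LDP for uniform random graphs}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

We apply Section~\ref{sec:general} with $E$ a set of ordered or unordered pairs of distinct vertices, and with $\cU$ indexed by the pairs $S,T\subset[n]$. For ordered pairs, $u_{ij}=\mathbf 1_S(i)\mathbf 1_T(j)$. For unordered pairs, $u_{ij}=\mathbf 1_S(i)\mathbf 1_T(j)+\mathbf 1_S(j)\mathbf 1_T(i)$. In both cases $\|\cdot\|=|\cdot|_\square$, and we may take $\rho=3n$. Below, $C$ denotes absolute constants that may change from line to line.

Part (a) is Proposition~\ref{prop:upper}. Parts (a) and (b) give $H(A_\star)-C\ell\le\log|\Omega|\le H(A_\star)$, and then (c). So only (b) needs proof. It suffices to prove it with radius $C\Delta$, where $\Delta=\sqrt{n(m+n)}$. Indeed, if $m<n$, any two points of $\cP$ are within distance $2m\le2\sqrt{mn}$. For $\cG(n,m)$ the polytope $\cP$ is integral, and Proposition~\ref{prop:lower} applies with $r=1$. We turn to $\cG(n,\bd)$ and fix $A\in\cP$.

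\smallskip\noindent\emph{Step 1: digraphs.}
Consider the matrices in $[0,1]^{n\times n}$ with zero diagonal and with row and column sums $\bd$. They form an integral polytope, since the incidence matrix of a bipartite graph is totally unimodular. Its point $A$ has entropy $2H(A)$. Proposition~\ref{prop:lower} with $r=2n$ provides at least $e^{2H(A)-C\ell}$ matrices $Y$ in this polytope with $0/1$ entries and $|Y-A|_\square\le C\Delta$.

Let $\mathcal M$ be the set of the resulting sums $M=Y+Y^{\mathsf T}$. Each $M$ has entries in $\{0,1,2\}$ and row sums $2\bd$, and $|M-2A|_\square\le C\Delta$. For such a matrix, let $M^{(1)}$ be the graph of pairs with $M_{ij}=1$, and let $e(M)$ be its number of edges. At most $2^{e(M)}$ matrices $Y$ give the same $M$, so
\begin{equation}\label{eq:step1}
\sum_{M\in\mathcal M}2^{e(M)}\ge e^{2H(A)-C\ell}\,.
\end{equation}
All degrees of $M^{(1)}$ are even. So is $e(M)$, because $\sum_{i<j}M_{ij}=2m$.

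\smallskip\noindent\emph{Step 2: removing odd components.}
Call a component of $M^{(1)}$ odd if it has an odd number of edges. There is an even number of odd components; group them in pairs. The edges of $M^{(1)}$ decompose into cycles, so there are no bridges and each odd component contains an odd cycle.

For a pair $X,X'$ of odd components, let $(v_t)$ and $(v'_t)$ run periodically around odd cycles in $X$ and $X'$. The sequence $M_{v_tv'_t}$ takes values in $\{0,2\}$ and has an odd period, so two consecutive terms agree. This gives edges $uv$ of $X$ and $u'v'$ of $X'$ with $M_{uu'}=M_{vv'}=c\in\{0,2\}$. Following \cite{MehD}, reset
\[
M_{uv}=M_{u'v'}=c\,,\qquad M_{uu'}=M_{vv'}=1\,,
\]
and likewise for the transposed entries. The row sums and $e(M)$ are unchanged. The components $X$ and $X'$ merge into one with an even number of edges. Doing this for all pairs, which involve disjoint vertex sets, produces a matrix $\widetilde M$ without odd components and with $|\widetilde M-M|_\square\le2n$.

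The new edges $uu',vv'$, over all pairs, form a matching in $\widetilde M^{(1)}$. This matching and $\widetilde M$ determine $M$. Indeed, a component meeting the matching contains exactly two of its edges. Deleting them leaves the two connected graphs $X-uv$ and $X'-u'v'$, which identifies $uv$ and $u'v'$, and then $c=\widetilde M_{uv}$. The number of matchings in $\widetilde M^{(1)}$ is at most $\prod_i(1+2d_i)\le(1+4m/n)^n\le e^{2\ell}$. By \eqref{eq:step1}, the set $\widetilde{\mathcal M}$ of the matrices $\widetilde M$ therefore satisfies
\begin{equation}\label{eq:step2}
\sum_{M\in\widetilde{\mathcal M}}2^{e(M)}\ge e^{2H(A)-C\ell}\,.
\end{equation}

\smallskip\noindent\emph{Step 3: splitting.}
Fix $M\in\widetilde{\mathcal M}$. It is a standard fact that $M^{(1)}$ has an orientation with all out-degrees even. Indeed, in any orientation each component has an even number of vertices of odd out-degree, and reversing the edges of a path between two of them changes the parity at its two ends only. In such an orientation the in-degrees are even too.

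Let $E$ be the edge set of $M^{(1)}$. Let $\cQ$ consist of those $x\in[0,1]^E$ whose sum over the edges leaving any vertex is half its out-degree, and whose sum over the edges entering it is half its in-degree. These are again bipartite incidence constraints with integer right-hand sides, so $\cQ$ is integral. Apply Proposition~\ref{prop:lower} with $r=2n$ at $a\equiv\frac12$, which has coordinate sum $e(M)/2\le m$. It gives at least $2^{e(M)}e^{-C\ell}$ points $y\in\cQ\cap\{0,1\}^E$ with $\|y-a\|\le C\Delta$; this is trivial if $E$ is empty.

For each such $y$, let $G$ consist of the pairs with $M_{ij}=2$ and the edges with $y_e=1$, and let $G'=M-G$. Both are graphs with degree sequence $\bd$. Both lie within $C\Delta$ of $M/2$, and hence within $C\Delta$ of $A$. The pair $(G,G')$ determines $M$ and $y$. Summing over $M$ and using \eqref{eq:step2},
\[
\big(\#\{G\in\Omega:|G-A|_\square\le C\Delta\}\big)^2\ge e^{2H(A)-C\ell}\,.
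\]
This proves (b).\qed

\subsection{Proof of Corollary~\ref{cor:count}}\label{sec:cor}

The first inequality in (a) is Theorem~\ref{thm:finite}(b) at $A_\star$. For the second, \eqref{eq:subadd} bounds $\log\vec N$ by $\sum_{i\ne j}h(b_{ij})$ for some $B$ in the polytope of Step 1. By concavity this is at most $2H(\frac12(B+B^{\mathsf T}))\le2H(A_\star)$.

For (b), apply Theorem~\ref{thm:finite}(c) to $\Gamma=\{A\in\cP:|A-A_\star|_\square\ge t\}$ with $t\ge2C\sqrt{mn}$. By \eqref{eq:concave}, $I\ge t^2/(128m)$ on $\Gamma^+$. So $\P(G\in\Gamma)\le\exp(C\ell-t^2/(128m))$, and we take $t$ to be a large multiple of $\sqrt{m\ell}$.\qed

\subsection{Proof of Theorem~\ref{thm:ldp}}\label{sec:ldp}

We use three standard facts on kernels.
\begin{enumerate}[(i)]
\item A uniformly integrable sequence of kernels has a $\delta_\square$-convergent subsequence \cite[Thm.~C.7]{BCCZ}.
\item We have $\|d_W-d_{W'}\|_1\le2\|W-W'\|_\square$, and decreasing rearrangement is a contraction in $L^1$. So the rearranged degree function is a continuous map from $\tW$ to $L^1$.
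\item The functionals $\int W\log W$, $\MI(W)$ and, for $W\le1$, $-\int h(W)$ are lower semicontinuous for $\delta_\square$. Indeed, let $W_\Pi$ be the average of $W$ over the rectangles of a dyadic partition $\Pi$ of $[0,1]$. By Jensen's inequality, martingale convergence and Fatou's lemma, each functional is the supremum over $\Pi$ of its values at $W_\Pi$. These values are continuous in the cut norm.
\end{enumerate}

Assume \eqref{eq:cond}, and index $\cP$ and $I$ by $n$. The following two statements are verified below for $p>0$, and in \S\ref{sec:sparse} for $p=0$.
\begin{enumerate}
\item[(L)] If $A_n\in\cP_n$ and $I_n(A_n)\le(\alpha+o(1))m_n$ along a subsequence, with $\alpha<\infty$, then along a further subsequence $\hW_{A_n}\to W$ in $\tW$, with $J(W)\le\alpha$.
\item[(R)] If $J(W)<\infty$, there are $A_n\in\cP_n$ with $\hW_{A_n}\to W$ in $\tW$ and $I_n(A_n)\le(J(W)+o(1))m_n$.
\end{enumerate}

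They imply part (a) as follows. By \eqref{eq:cond}, both $\sqrt{m_nn}$ and $\ell$ are $o(m_n)$. So (R) and the lower bound in Theorem~\ref{thm:finite}(c) give the bound for open sets. If $F$ is closed and $\P(\hW_{G_n}\in F)\ge e^{-\alpha m_n}$ along a subsequence, the upper bound in Theorem~\ref{thm:finite}(c) gives $A_n$ as in (L) with $\delta_\square(\hW_{A_n},F)\to0$. Hence $\inf_FJ\le\alpha$. Finally, suppose $J(W_k)\le\alpha$ for all $k$. By (R) there are $n_k\uparrow\infty$ and $A_{n_k}$ with $\delta_\square(\hW_{A_{n_k}},W_k)\le1/k$ and $I_{n_k}(A_{n_k})\le(\alpha+1/k)m_{n_k}$. By (L), the sequence $W_k$ has a limit point $W$ with $J(W)\le\alpha$. Thus $J$ has compact level sets.

\smallskip\noindent\emph{The case $p>0$.}
Here $H(A)/m_n=p_n^{-1}\int h(W_A)$. By (i)--(iii), any sequence $A_n\in\cP_n$ has a subsequence along which $\hW_{A_n}\to W\in\cK$ and $\limsup H(A_n)/m_n\le p^{-1}\int h(pW)$. It is therefore enough to find, for each $W\in\cK$, matrices $A_n\in\cP_n$ with $W_{A_n}\to pW$ in $L^1$ after relabeling the vertices. For then $H(A_n)/m_n\to p^{-1}\int h(pW)$, so that $H(A_\star)/m_n\to p^{-1}\sup_{W'\in\cK}\int h(pW')$, and (L) and (R) follow.

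Let $B_n$ be the matrix of averages of $pW$ over the $n\times n$ grid, with its diagonal set to zero. Then $W_{B_n}\to pW$ in $L^1$. For $\cG(n,m)$, the total weight of $B_n$ is $m_n+o(n^2)$. Mixing $B_n$ with the empty or the complete graph corrects this at an $L^1$ cost of $o(1)$. For $\cG(n,\bd)$ we use the following result.

\begin{theorem*}[{Gishboliner \cite[Thm.~1.1]{Gis}}]
Let $\delta>0$ and $n\ge\delta^{-2}$, and let $\bd$ be graphical. If a graph $G$ on $[n]$ has $\sum_i|\deg_G(i)-d_i|\le\delta n^2$, then some graph with degree sequence $\bd$ differs from $G$ in $O(\sqrt\delta\,n^2)$ pairs.
\end{theorem*}

By (ii), once the vertices are sorted, the row sums of $B_n$ are within $o(n^2)$ of $\bd$ in $\ell^1$. The same holds in probability for the degrees of a random graph $G$ with independent edges and $\E G=B_n$. The theorem yields a random $G'\in\Omega$ that differs from $G$ in $o(n^2)$ pairs in expectation. Then $A_n=\E G'\in\cP_n$ satisfies $\|W_{A_n}-W_{B_n}\|_1\to0$, as required.

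\smallskip\noindent\emph{Proof of part (b).}
Suppose some LDP holds. Its upper bound for the whole space shows that the rate function is finite at some $W\in\tW$. Its lower bound then shows that every neighborhood of $W$ has positive probability for all large $n$. So there are deterministic graphs $G_n$ in the model with $\hW_{G_n}\to W$. By (ii), their sorted profiles $\varphi_n$ converge in $L^1$ to some $\varphi$ of integral $1$.

It remains to show that $np_n\to\infty$. Let $\xi(x)=\xi_{\lceil nx\rceil}$, where the $\xi_i$ are independent uniform signs. For integrable $X$ on $[0,1]^2$ define the seminorm
\[
\kappa(X)=\E\int\Big|\int\xi(x)X(x,y)\,dx\Big|\,dy\,,\qquad\text{so that}\qquad\kappa(X)\le\min\{4\|X\|_\square,\|X\|_1\}\,.
\]
Khintchine's inequality gives $\kappa(\hW_{G_n})\ge(3np_n)^{-1/2}\int\sqrt{\varphi_n}$. Truncating $W$ at height $n^{1/4}$ gives $\kappa(W^\sigma)\le n^{-1/4}+\|(W-n^{1/4})_+\|_1$ for every $\sigma$. Therefore
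\[
(3np_n)^{-1/2}\int\sqrt{\varphi_n}\le4\,\delta_\square(\hW_{G_n},W)+o(1)\to0\,.
\]
Since $\int\sqrt{\varphi_n}\to\int\sqrt\varphi>0$, this proves \eqref{eq:cond}.\qed

\subsection{The sparse case}\label{sec:sparse}

We now prove (L) and (R) when $p=0$ and \eqref{eq:cond} holds. We have $0\le x\log(e/x)-h(x)\le x^2$ on $[0,1]$. So for a symmetric $B\in[0,1]^{n\times n}$, possibly with nonzero diagonal,
\begin{equation}\label{eq:poisson}
\frac1{2m_n}\sum_{i,j}h(b_{ij})=\|\hW_B\|_1\log\frac e{p_n}-\int\hW_B\log\hW_B-\varepsilon\,,\qquad0\le\varepsilon\le\|\hW_B\|_1\max_{i,j}b_{ij}\,.
\end{equation}
By a diagonal argument, (R) holds for $W$ whenever $W$ is an $L^1$ limit of kernels $W_k$ that satisfy (R) and have $J(W_k)\le J(W)$.

\smallskip\noindent\emph{The model $\cG(n,m)$.}
Here $A_\star$ is constant off the diagonal, so \eqref{eq:poisson} gives
\[
I_n(A)/m_n\ge\int\hW_A\log\hW_A-o(1)\,,
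\]
with equality if $\max a_{ij}\to0$. A bound on $\int W\log W$ implies uniform integrability, so (L) follows from (i) and (iii). For (R) we may replace $W$ by $W_\Pi$. We then take $a_{ij}=c_np_nW(i/n,j/n)$ for $i\ne j$, where $c_n\to1$ makes the total weight $m_n$.

\smallskip\noindent\emph{The model $\cG(n,\bd)$.}
Edges at vertices of very large degree may carry much entropy, so we leave them untouched. Let $L_n=\{i:d_i\le p_n^{-1/4}np_n\}$. For $A\in\cP_n$, let $A^\circ$ be $A$ with all entries outside $L_n\times L_n$ set to zero. As the $\varphi_n$ are uniformly integrable,
\begin{equation}\label{eq:light}
\sup_{A\in\cP_n}\|\hW_A-\hW_{A^\circ}\|_1\le2\int_{\{\varphi_n>p_n^{-1/4}\}}\varphi_n\to0\,.
\end{equation}

\begin{lemma}\label{lem:replace}
Let $A=A_n\in\cP_n$, and let $x_i$ be the row sums of $A^\circ$. Partition $L_n$ into a fixed number of sets $L^k$, and put $s_k=\sum_{i\in L^k}x_i$. Let $(t_{kl})$ be a symmetric nonnegative matrix with row sums $s_k$ and with all $t_{kk}\ge cm_n$, for a fixed $c>0$. Define $B$ by
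\[
b_{ij}=\frac{t_{kl}\,x_ix_j}{s_ks_l}\qquad(i\in L^k,\ j\in L^l)\,,
\]
and by zero outside $L_n\times L_n$. Then for large $n$ there is $A'\in\cP_n$ with $\|\hW_{A'}-\hW_B\|_1\to0$ and
\[
H(A')-H(A)\ge m_n\big(\MI(\hW_{A^\circ})-\MI(\hW_B)-o(1)\big)\,.
\]
\end{lemma}

\begin{proof}
The matrix $B$ has the same row sums as $A^\circ$, and $\max b_{ij}=O(\sqrt{p_n})\to0$. By Cauchy--Schwarz, $\tr B\ge cm_n/n\to\infty$, so eventually $2\max_ib_{ii}\le\tr B$. Place consecutive arcs of lengths $b_{ii}$ around a circle of length $\tr B$. Let $z_{ij}$ be the measure of the set of points of arc $i$ whose antipode lies in arc $j$. The matrix $Z$ is symmetric, has zero diagonal, and has row sums $b_{ii}$.

Let $B'=B-\operatorname{diag}B+Z$ and $A'=A-A^\circ+B'$. The entries of $B'$ are eventually at most $\frac12$, so $A'\in\cP_n$. The $L^1$ claim follows from \eqref{eq:light} and $\tr B\le n=o(m_n)$. Since $h$ increases on $[0,\frac12]$, we have $H(B')\ge\frac12\sum_{i,j}h(b_{ij})-n$. Now apply \eqref{eq:poisson} to $A^\circ$ and to $B$:
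\[
\frac{H(A')-H(A)}{m_n}=\frac{H(B')-H(A^\circ)}{m_n}\ge\int\hW_{A^\circ}\log\hW_{A^\circ}-\int\hW_B\log\hW_B-o(1)\,.
\]
The two kernels have the same bounded degree function, so the difference of these integrals equals $\MI(\hW_{A^\circ})-\MI(\hW_B)$.
\end{proof}

To prove (L), write $X_n=\hW_{A_n^\circ}$ and apply Lemma~\ref{lem:replace} with a single part. Then $\MI(\hW_B)=0$. As $I_n(A_n)\ge H(A')-H(A_n)$, we get $\MI(X_n)\le\alpha+o(1)$. The kernel $R_n(x,y)=d_{X_n}(x)d_{X_n}(y)/\|X_n\|_1$ is eventually at most $2\varphi_n(x)\varphi_n(y)$, so the $R_n$ are uniformly integrable. For every measurable $S\subset[0,1]^2$ and $t>0$, the entropy inequality gives
\[
t\int_SX_n\le\MI(X_n)+(e^t-1)\int_SR_n\,.
\]
Hence the $X_n$ are uniformly integrable too. By (i) and \eqref{eq:light}, along a subsequence both $X_n$ and $\hW_{A_n}$ converge to some $W$. By (ii) and (iii), $W\in\cK$ and $\MI(W)\le\alpha$.

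To prove (R), let $W\in\cK$ have $\MI(W)<\infty$. For a partition $\Pi=\{P_k\}$ of $[0,1]$ into intervals, put $w_{kl}=\int_{P_k\times P_l}W$ and $w_k=\sum_lw_{kl}$, and define
\begin{equation}\label{eq:tilt}
W^\Pi(x,y)=\frac{w_{kl}\,d_W(x)\,d_W(y)}{w_kw_l}\qquad\text{on }P_k\times P_l\,,
\end{equation}
with $0/0=0$. This kernel has degree function $d_W$, and $\MI(W^\Pi)=\MI(W_\Pi)\le\MI(W)$. Moreover $\|W^\Pi-W_\Pi\|_1\le2\|d_W-d_{W_\Pi}\|_1$, so $W^\Pi\to W$ in $L^1$ along the dyadic partitions. Merging an interval with $w_k=0$ into a neighbor does not change $W^\Pi$. Mixing in a small multiple of $d_W(x)d_W(y)$ preserves the form \eqref{eq:tilt}, and by convexity does not increase $\MI$. We may thus assume that $W=W^\Pi$ and that all $w_{kk}>0$.

Relabel the vertices so that their degrees are ordered in the same way as the averages of $d_W$ over the cells $(\frac{i-1}n,\frac in]$. By (ii), the degree function of $\hW_{A_\star}$ then tends to $d_W$ in $L^1$. By \eqref{eq:light}, so does that of $\hW_{A_\star^\circ}$. Apply Lemma~\ref{lem:replace} to $A=A_\star$, with $L^k=\{i\in L_n:i/n\in P_k\}$ and
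\[
t_{kl}=2m_nw_{kl}\quad(k\ne l)\,,\qquad t_{kk}=s_k-\sum_{l\ne k}t_{kl}=2m_n(w_{kk}+o(1))\,.
\]
Then $\hW_B\to W$ in $L^1$, and
\[
\MI(\hW_B)=\sum_{k,l}\frac{t_{kl}}{2m_n}\log\frac{t_{kl}\sum_js_j}{s_ks_l}\ \longrightarrow\ \sum_{k,l}w_{kl}\log\frac{w_{kl}}{w_kw_l}=\MI(W)\,.
\]
Since $\MI\ge0$, the lemma gives $I_n(A')=H(A_\star)-H(A')\le(\MI(W)+o(1))m_n$, and $\hW_{A'}\to W$. This proves (R) and completes the proof of Theorem~\ref{thm:ldp}.\qed

\end{document}
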